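\documentclass{amsart}
\usepackage{geometry,amssymb}

\title[Optimal rates for a discretized fourth order equation]{Optimal Equilibration Rates for a Finite Volume Discretization of a Fourth Order Diffusion Equation with an Arbitrary Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\setR}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ons}{\mathbf{K}}
\newcommand{\cvx}{\mathbf{M}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\fish}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\prb}{\mathcal{P}_+}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

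\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}

\begin{abstract}
  We study the finite volume scheme of Maas and Matthes for the quantum drift diffusion equation on the $d$-dimensional cube.
  They proved exponential equilibration when the steady state is proportional to $\rme^{-V}$,
  with $V$ uniformly convex and a sum of functions of one variable.
  We remove both hypotheses and determine the optimal rate.
  For every $V\in C^3$ and all sufficiently fine meshes, entropy and Fisher information decay at the rate $(2\lambda^h_*)^2$,
  where $\lambda^h_*$ is the spectral gap of the discretized Fokker-Planck operator,
  with a prefactor that depends neither on the mesh nor on the initial datum.
  If $V$ is $\lambda$-convex with $\lambda\ge0$, we also obtain decay with prefactor one
  at a mesh-independent rate strictly above $(2\lambda)^2$, as they conjectured.
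  The main tool is an approximate Bochner formula on the lattice that holds uniformly in the density.
  It also shows that the entropic Ricci curvature of the discretized Fokker-Planck equation
  converges to the smallest eigenvalue of $\nabla^2V$, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The QDD equation}
This paper is concerned with the long-time behavior of a spatial discretization of the
\emph{quantum drift diffusion (QDD)} or \emph{Derrida-Lebowitz-Speer-Spohn} equation
\begin{align}
  \label{eq:qdd}
  \partial_t u = -\nabla\cdot\left(u\nabla\left[\frac{\Delta u}{u}+\Delta\log u-W\right]\right),
  \qquad t>0,\ x\in\Omega:=[0,1]^d.
\end{align}
The potential has the form $W=|\nabla V|^2-2\Delta V$ with $V\in C^3(\Omega)$,
so that the probability density $\pi=\rme^{-V}/Z$ is stationary.
On $\partial\Omega$, the normal flux and the normal derivative of $u/\pi$ vanish.
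Throughout, $\lambda$ is the largest number such that $\nabla^2V\ge\lambda$ on $\Omega$. It may have either sign.

Equation \eqref{eq:qdd} originates in the study of interface fluctuations \cite{DLSS} and of semiconductors \cite{DMR}.
Global non-negative weak solutions were constructed in \cite{GST,JM}; see also the recent semigroup theory for $W=0$ in \cite{MSS}.
Several discretizations reproduce the equilibration of solutions.
In dimension one, there are the Lagrangian schemes of \cite{MO,O} and the scheme of \cite{MRSS},
whose variant with quadratic confinement has recently been analyzed in \cite{MSch}.
In arbitrary dimension, there is the finite volume scheme of Maas and Matthes \cite{MM}, which is our subject.

\subsection{Gradient flow structure and long-time asymptotics}
With respect to the $L^2$-Wasserstein metric, the Fokker-Planck equation $\partial_sv=\Delta v+\nabla\cdot(v\nabla V)$
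and equation \eqref{eq:qdd} are the respective gradient flows of
\begin{align*}
  \ent(u)=\int_\Omega u\log(u/\pi)\dd x \quad\text{and}\quad \fish(u)=\int_\Omega u\,|\nabla\log(u/\pi)|^2\dd x.
\end{align*}
Moreover, $\fish$ is the dissipation of $\ent$ along the first of these flows.
If $\lambda>0$, this relation turns the Bakry-\'Emery estimate \cite{BE} into
decay of $\ent$ and $\fish$ along \eqref{eq:qdd} at the rate $(2\lambda)^2$, see \cite{DM,MMS}.
Linearization at $\pi$, as in \cite{McS}, suggests instead the rate $(2\lambda_*)^2$,
where $\lambda_*$ is the spectral gap of the Fokker-Planck operator;
see \cite{DGJ} for sharp entropy decay on the circle without potential.
The gap is positive for every $V$, but the argument of \cite{DM,MMS} gives no rate if $\lambda\le0$.

\subsection{Discretization and main result}
Divide $\Omega$ into $N^d$ subcubes of side length $h=1/N$, and let $J^h$ be the lattice of their centers.
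Write $x\sim y$ for neighboring sites.
An \emph{edge} is a pair $e=(x,y)$ with $y=x+h\ee_k$ for some $k$, and $\nabla_ev=v_y-v_x$.
Let $\prb(J^h)$ be the set of $U:J^h\to(0,\infty)$ with $h^d\sum_xU_x=1$, identified with piecewise constant densities $u^h$.
Cotangent and tangent vectors are paired by $P[\Xi]=h^d\sum_xP_x\Xi_x$.
The discrete steady state $\pi^h$ has the values $\Pi_x=\rme^{-V_x}/Z^h$,
where $V_x$ is the average of $V$ over the subcube around $x$. Put
\begin{align*}
  \mu_x=h^d\Pi_x,\qquad \rho_x=U_x/\Pi_x,\qquad w_e=\sqrt{\mu_x\mu_y},\qquad \theta_e=\Lambda(\rho_x,\rho_y),
\end{align*}
with the logarithmic mean $\Lambda(a,b)=\int_0^1a^{1-\alpha}b^\alpha\dd\alpha$.
Onsager operator, entropy and Fisher information are
\begin{align*}
  P[\ons^h_UP]=h^{-2}\sum_ew_e\theta_e(\nabla_eP)^2,\quad
  \ent^h(U)=\sum_x\mu_x\rho_x\log\rho_x,\quad
  \fish^h(U)=\dff_U\ent^h[\ons^h_U\dff_U\ent^h],
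\end{align*}
and the scheme is
\begin{align}
  \label{eq:scheme}
  \dot U=-\ons^h_U\dff_U\fish^h,\qquad U(0)\in\prb(J^h).
\end{align}
The gradient flow of $\ent^h$ is the discretized Fokker-Planck equation $\dot\rho=h^{-2}L\rho$ in the sense of \cite{CHLZ,Maas,Mielke11}, where
\begin{align*}
  (Lv)_x=\sum_{y\sim x}\sqrt{\mu_y/\mu_x}\,(v_y-v_x).
\end{align*}
Let $\lambda^h_*$ be the smallest positive eigenvalue of $-h^{-2}L$.
It is bounded above and away from zero, uniformly in $h$.

The main theorem of \cite{MM} assumes that $\lambda>0$ and that $V$ is \emph{additive}, $V(x)=V^{[1]}(x_1)+\dots+V^{[d]}(x_d)$.
It states that solutions of \eqref{eq:scheme} satisfy, for $t\ge t'\ge0$,
\begin{equation}
  \label{eq:MM}
  \begin{aligned}
    \ent^h(u^h_t)&\le\ent^h(u^h_{t'})\,\rme^{-(2\kappa)^2(t-t')}, &
    \fish^h(u^h_t)&\le\fish^h(u^h_{t'})\,\rme^{-(2\kappa)^2(t-t')},\\
    2\kappa t\,\fish^h(u^h_t)&\le\ent^h(u^h_0), &
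    \|u^h_t-\pi^h\|_{L^1}&\le\sqrt{2\ent^h(u^h_0)}\,\rme^{-2\kappa^2t},
  \end{aligned}
\end{equation}
with $\kappa=2h^{-2}(1-\rme^{-h^2\lambda/2})<\lambda$.
In their experiments, Maas and Matthes observed larger rates, which approach $(2\lambda^h_*)^2$.
They conjectured that the presence of the boundary allows for a constant strictly larger than $\lambda$,
both for \eqref{eq:qdd} and for the scheme.
Our main result is the following.

\begin{thm}
  \label{thm:main}
  Let $d\ge1$, and let $V\in C^3(\Omega)$ be arbitrary.
  There are $h_0>0$ and $C<\infty$, depending only on $d$ and $\|V\|_{C^3}$,
  such that for $h\le h_0$ every solution $u^h$ of \eqref{eq:scheme} has the following properties.
  \begin{enumerate}
  \item[(a)] For all $t\ge t'\ge0$,
    \begin{align}
      \label{eq:sharp}
      \ent^h(u^h_t)\le C\,\ent^h(u^h_{t'})\,\rme^{-(2\lambda^h_*)^2(t-t')}
      \quad\text{and}\quad
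      \fish^h(u^h_t)\le C\,\fish^h(u^h_{t'})\,\rme^{-(2\lambda^h_*)^2(t-t')},
    \end{align}
    and for all $t>0$,
    \begin{align}
      \label{eq:smoothing}
      \fish^h(u^h_t)&\le C\min\big\{\ent^h(u^h_0)\,t^{-1},\,t^{-1/2}\big\},\\
      \label{eq:L1}
      \|u^h_t-\pi^h\|_{L^1}&\le C\min\big\{\ent^h(u^h_0)^{1/2},\,1\big\}\,\rme^{-2(\lambda^h_*)^2t}.
    \end{align}
  \item[(b)] Let $\osc V=\max V-\min V$. The estimates \eqref{eq:MM} hold with
    \[ \kappa=\lambda+\rme^{-\osc V} \]
    whenever this number is positive, in particular for every convex $V$.
  \end{enumerate}
  The rate in \eqref{eq:sharp} is optimal: with a larger rate, neither estimate holds for all solutions, whatever the constant $C$.
\end{thm}

Part (a) requires neither additivity nor convexity, and it identifies the numerically observed rate as the true one.
It also provides bounds that are independent of the initial datum.
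Part (b) proves the conjectured improvement for the scheme.
Unlike the theorem of \cite{MM}, ours requires a fine mesh, and part (a) contains a prefactor.
Remarks \ref{rmk:mesh} and \ref{rmk:prefactor} show that part (b) can fail on a coarse mesh and that the prefactor is needed in general.

\subsection{Geodesic convexity without tensorization}
The proof in \cite{MM} tensorizes a one-dimensional estimate of Caputo, Dai Pra and Posta \cite{CDPP}, and this is why $V$ must be additive.
Likewise, geodesic convexity of $\ent^h$ with an asymptotically sharp modulus is known for convex additive $V$,
by Mielke's one-dimensional result \cite{Mielke} and the tensorization theorem of Erbar and Maas \cite{EM}.

The closest work on non-additive potentials is that of J\"ungel and Schuh \cite{JS}.
Using Conforti's coupling method \cite{Con}, they prove entropy decay for the linear equation $\dot\rho=h^{-2}L\rho$;
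see \cite{Ped} for curvature bounds by such couplings.
Their hypothesis (A3) is a discrete form of strict diagonal dominance of $\nabla^2V$.
As $h\downarrow0$, their rate is governed by the minimum of $\partial_k^2V-\sum_{l\ne k}|\partial_k\partial_lV|$.
This number is at most $\lambda$, and it can be negative for uniformly convex $V$,
for example for $V(x)=|x|^2+(x_1+\dots+x_d)^2$ with $d\ge4$.
We show that no such hypothesis is needed.
Let $\cvx^h$ be the Hessian of $\ent^h$ in the metric induced by $\ons^h$, written on cotangent vectors, see \eqref{eq:AB}.

\begin{thm}
  \label{thm:ricci}
  Let $V\in C^3(\Omega)$. With $h_0$ and $C$ depending only on $d$ and $\|V\|_{C^3}$, we have for $h\le h_0$
  \[ \cvx^h_U[P,P]\ge(\lambda-Ch)\,P[\ons^h_UP]\qquad\text{for all $U\in\prb(J^h)$ and all $P$}. \]
  The optimal constant in this inequality, that is, the entropic Ricci curvature \cite{EM} of the Markov chain generated by $h^{-2}L$,
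  converges to $\lambda$ as $h\downarrow0$.
\end{thm}

Both theorems rest on a lattice version of Bochner's formula
whose error is small uniformly in $\rho$, even if $\rho$ jumps by arbitrarily large factors between neighbors.
Its non-negative part is familiar from \cite{EM,EMT,FM}.
The new point is that this part controls all the error terms caused by the mixed derivatives of $V$,
through a Hardy inequality whose weight is the unknown density.
To reach the spectral rate, we combine a crude global estimate with a sharp one near equilibrium,
a strategy known from the fast diffusion equation \cite{BBDGV}.
For non-convex $V$, the Bochner formula gives no sign for the entropy dissipation along \eqref{eq:scheme},
so the global estimate is proved directly for the Fisher information.

\subsection{Plan of the paper}
Section \ref{sct:prelim} recalls the required facts on the discrete gradient flows.
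Section \ref{sct:fokker} treats the discretized Fokker-Planck equation and contains the proof of Theorem \ref{thm:ricci}.
In Section \ref{sct:qdd}, we prove Theorem \ref{thm:main} and discuss the implicit Euler method.


\section{Estimates for the discrete gradient flows}
\label{sct:prelim}
From now on we drop the superscript $h$.
The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$ and $\|V\|_{C^3}$.
We always assume that $h$ is small in terms of these two quantities.

\subsection{Dissipation of entropy and Fisher information}
Let $\calJ=\dff\fish[\ons\dff\ent]$ and $\calD=\dff\fish[\ons\dff\fish]$.
By the symmetry of $\ons$ and the Cauchy-Schwarz inequality, solutions of \eqref{eq:scheme} satisfy
\begin{align}
  \label{eq:diss}
  -\frac{\mathrm d}{\mathrm dt}\ent=\calJ,\qquad -\frac{\mathrm d}{\mathrm dt}\fish=\calD,\qquad\text{where}\quad \calJ^2\le\fish\,\calD.
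\end{align}
Given $U$ and $P$, define for each edge $e=(x,y)$
\begin{align*}
  \brho_e=(\rho_x,\rho_y),\qquad s_e=\nabla_e\log\rho,\qquad g_e=\nabla_eP,\qquad \xi_e=\sqrt{\theta_e}\,g_e.
\end{align*}
Then $P[\ons_UP]=h^{-2}A$ and $\cvx_U[P,P]=h^{-4}B$, where (see \cite{EM,Mielke})
\begin{align}
  \label{eq:AB}
  A=\sum_ew_e\xi_e^2,\qquad
  B=\sum_{e=(x,y)}w_e\Big[\tfrac12\,\dff\Lambda(\brho_e)\cdot\big((L\rho)_x,(L\rho)_y\big)\,g_e^2-\theta_eg_e\nabla_e(LP)\Big].
\end{align}
The following facts are proved in \cite[Sections 2 and 4]{MM}. Their proofs use no structural hypothesis on $V$.

\begin{prp}[Maas and Matthes]
  \label{prp:MM}
  Problem \eqref{eq:scheme} has a unique global solution in $\prb(J^h)$.
  The functionals $\ent$ and $\fish$ are convex with respect to linear interpolation.
  For $P=\log\rho$,
  \begin{align}
    \label{eq:IJ}
    \fish=h^{-2}A\quad\text{and}\quad\calJ=2h^{-4}B.
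  \end{align}
  If the convex decay inequality $\calJ\ge2\kappa\fish$ holds on $\prb(J^h)$ for some $\kappa>0$,
  then $\fish\ge2\kappa\ent$, and all solutions satisfy \eqref{eq:MM}.
\end{prp}

\subsection{Elementary inequalities}
Let $\bar s$ be the truncation of $s\in\setR$ to $[-1,1]$, and let $E(s)=(\rme^s-1)/s$.
The function $E$ is increasing, with $E(0)=1$ and $E(s)E(-s)=\big(\tfrac{\sinh(s/2)}{s/2}\big)^2\ge1$.
For $e=(x,y)$,
\begin{align}
  \label{eq:logmean}
  \theta_e=\rho_xE(s_e)=\rho_yE(-s_e),\qquad \rho_y-\rho_x=\theta_es_e,\qquad \partial_1\Lambda(\brho_e)=\frac{E(s_e)-1}{s_e}.
\end{align}
In particular,
\begin{align*}
  \Theta_e:=\theta_eE(|s_e|)\ge\max\{\rho_x,\rho_y\}\ge\theta_e\ge\min\{\rho_x,\rho_y\}.
\end{align*}
We write $\|\cdot\|_p$ for $\ell^p$-norms with the weights $\mu_x$ on sites and $w_e$ on edges.
For $p=2$ we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$; thus $\langle v,Lv'\rangle=-\langle\nabla v,\nabla v'\rangle$.
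All weights are comparable to $h^d$, and $\mu_y/\mu_x=1+O(h)$ for $x\sim y$.

Put $f=\sqrt\rho$ and $\phi_e=2\nabla_ef$. A direct computation gives
\begin{align}
  \label{eq:phi}
  \phi_e^2=\theta_es_e^2\,\frac{\tanh(s_e/4)}{s_e/4}\le\theta_es_e^2.
\end{align}
Fix $p=2+2/d$. We use the discrete Poincar\'e-Sobolev inequality, see e.g.\ \cite{BCF}:
if $v$ is a function with arithmetic mean $\bar v$ on a $d$-dimensional lattice box with $N$ or $N-1$ points on each side, then
\begin{align}
  \label{eq:sobolev}
  \Big(h^d\sum_x|v_x-\bar v|^p\Big)^{2/p}\lesssim h^{d-2}\sum_{x\sim y}(v_x-v_y)^2.
\end{align}
It implies $\lambda_*\ge c$, while the test function $x\mapsto x_1$ shows $\lambda_*\le C$. It also yields
\begin{align}
  \label{eq:fH}
  \|f-1\|_p^2\lesssim\fish\qquad\text{and}\qquad \|f-1\|^2\le\ent\lesssim\fish+\fish^{p/2}.
\end{align}
For the first estimate, use \eqref{eq:phi} and $|\bar f-1|\le\|f-\bar f\|$, which holds since $\|f\|=1$.
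For the second, use $(f-1)^2\le\rho\log\rho-\rho+1\lesssim|f-1|^2+|f-1|^p$.


\section{The discretized Fokker-Planck equation}
\label{sct:fokker}

\subsection{Decomposition of the Hessian}
A \emph{line} is a maximal string of $N-1$ collinear edges.
An \emph{end} is a pair $(e,y)$, where $y$ is the first or last site of a line and $e$ is the adjacent edge of that line.
A \emph{block} $Q$ is one of the following two configurations. Each carries two weights $m_Q$ and $n_Q$.
\begin{itemize}
\item A \emph{segment} consists of the sites $x$ and $x_\pm=x\pm h\ee_k$, with edges $1=(x_-,x)$ and $2=(x,x_+)$.
  We set $m_Q=\sqrt{\mu_{x_-}\mu_{x_+}}$ and $n_Q=\mu_x-m_Q$.
\item A \emph{square} consists of the sites $ij:=x+ih\ee_k+jh\ee_l$, where $i,j\in\{0,1\}$ and $k<l$,
  with edges $1=(00,10)$, $2=(01,11)$, $3=(00,01)$ and $4=(10,11)$.
  We set $m_Q+n_Q=\sqrt{\mu_{10}\mu_{01}}$ and $m_Q-n_Q=\sqrt{\mu_{00}\mu_{11}}$.
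  Note that $g_1-g_2=g_3-g_4$.
\end{itemize}
By Taylor expansion, for segments and squares respectively,
\begin{align}
  \label{eq:n}
  n_Q=\tfrac12h^2\mu_x\big(\partial_k^2V(x)+O(h)\big)
  \quad\text{and}\quad
  n_Q=\tfrac14h^2\mu_x\big(\partial_k\partial_lV(x)+O(h)\big).
\end{align}
The \emph{parallel pairs} of a block are $\{1,2\}$ and, for a square, also $\{3,4\}$. For a parallel pair, define
\begin{align*}
  \Gamma_{12}=\dff\Lambda(\brho_1)\cdot\brho_2-\theta_2,\qquad
  S_{12}=\tfrac12(\theta_1+\theta_2)(g_1-g_2)^2+\tfrac12\Gamma_{12}g_1^2+\tfrac12\Gamma_{21}g_2^2.
\end{align*}
Since $\Lambda$ is concave and one-homogeneous, $\Gamma_{12}\ge0$.
Let $S_Q=S_{12}$ for a segment and $S_Q=S_{12}+S_{34}$ for a square.
For an end $(e,y)$, where $x$ is the other site of $e$, put
\[ S_{e,y}=\tfrac12\big(1+E(\log(\rho_y/\rho_x))\big)\,\xi_e^2\ge\tfrac12\xi_e^2. \]
The counterparts of the two terms $|\nabla^2P|^2$ and $\nabla P\cdot\nabla^2V\nabla P$ in Bochner's formula are
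\begin{align*}
  G=\sum_Qm_QS_Q+\sum_{\text{ends}}\mu_yS_{e,y}\qquad\text{and}\qquad \calV(\xi)=\sum_Qn_QT^0_Q(\xi).
\end{align*}
Here $T^0_Q(\xi)=\xi_1^2+\xi_2^2$ for a segment, and $T^0_Q(\xi)=2(\xi_1+\xi_2)(\xi_3+\xi_4)$ for a square.
For a line $\ell$, let $G_\ell$ be the unweighted sum of the terms $S_Q$ and $S_{e,y}$ over its segments and its two ends. Then
\begin{align}
  \label{eq:lines}
  \big(\min_x\mu_x\big)\sum_\ell G_\ell\le G.
\end{align}
The grouping of terms in the next lemma follows \cite{EM,EMT,FM}.

\begin{lem}
  \label{lem:decomp}
  We have $B=G+\sum_Qn_QT_Q$, where for a segment
  \[ T_Q=\tfrac12\big(1+E(s_1)\big)\xi_1^2+\tfrac12\big(1+E(-s_2)\big)\xi_2^2, \]
  and for a square
  \[ T_Q=\sum_{i=1,2}\,\sum_{j=3,4}(\theta_i+\theta_j)g_ig_j+\frac12\sum_{i=1}^4\gamma_ig_i^2. \]
  Here $\gamma_i=\partial_1\Lambda(\brho_i)(\rho_{01}-\rho_{00})-\partial_2\Lambda(\brho_i)(\rho_{11}-\rho_{10})$ for $i=1,2$,
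  and $\gamma_3,\gamma_4$ are given by the same formula with $\rho_{01}$ and $\rho_{10}$ exchanged.
\end{lem}
\begin{proof}
  Writing out $L$ in \eqref{eq:AB} gives $B=\sum_x\sum_{y,y'\sim x}\sqrt{\mu_y\mu_{y'}}\,b(x,y,y')$, with
  \[ b(x,y,y')=\tfrac12\partial_1\Lambda(\rho_x,\rho_y)(\rho_{y'}-\rho_x)(P_y-P_x)^2+\Lambda(\rho_x,\rho_y)(P_y-P_x)(P_{y'}-P_x). \]
  Assign a triple with $y\ne y'$ to the block that it spans.
  Assign a triple $(x,y,y)$ to the segment with middle site $y$ that contains $x$, or to the end at $y$ if there is no such segment.
  By \eqref{eq:logmean}, $b(x,y,y)=\frac12(1+E(\log(\rho_y/\rho_x)))\xi_e^2$, where $e$ joins $x$ and $y$.
  This accounts for the ends.

  In each block, the two terms $b(x,y,y')$ for which $x$ and $y$ are the sites of edge $1$ add up to
  \[ \tfrac12\dff\Lambda(\brho_1)\cdot(\brho_2-\brho_1)\,g_1^2+\theta_1g_1(g_1-g_2)
    =\tfrac12(\Gamma_{12}+\theta_2-\theta_1)g_1^2+\theta_1g_1(g_1-g_2). \]
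  Adding the corresponding expression for edge $2$ gives $S_{12}$.
  So the unweighted sum of all terms of $Q$ is $S_Q$.
  In a segment, the two triples $(x_\pm,x,x)$ have weight $m_Q+n_Q$, and the other two have weight $m_Q$.
  In a square, the triples based at $00$ or $11$ have weight $m_Q+n_Q$, and the others have weight $m_Q-n_Q$.
  The coefficient of $n_Q$ is $T_Q$ in both cases.
\end{proof}

\begin{lem}
  \label{lem:S}
  For a parallel pair $\{1,2\}$, let $Y=|g_1-g_2|+(|g_1|+|g_2|)\,|\bar s_1-\bar s_2|$. Then
  \[ \Gamma_{12}\ge c\,(\max\brho_2)(\bar s_1-\bar s_2)^2\qquad\text{and}\qquad S_{12}\ge c\,(\theta_1+\theta_2)Y^2. \]
\end{lem}
\begin{proof}
  The function $\Phi(t)=\Lambda(1,t)$ has $\Phi''<0$. If edge $2$ is $(x,y)$ and $t_i=\rme^{s_i}$, then by homogeneity
  \[ \Gamma_{12}=\rho_x\big[\Phi(t_1)+\Phi'(t_1)(t_2-t_1)-\Phi(t_2)\big]=\rho_x\int_{t_1}^{t_2}(t_2-t)\,|\Phi''(t)|\dd t. \]
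  The integral does not increase when $s_1,s_2$ are replaced by $\bar s_1,\bar s_2$,
  and after that replacement it is at least $c(\bar s_1-\bar s_2)^2$.
  Reversing both edges leaves $\Gamma_{12}$ unchanged and gives the same bound with $\rho_y$.
  This is the first claim.
  It implies $\theta_2g_1^2(\bar s_1-\bar s_2)^2\lesssim S_{12}$.
  Since also $\theta_2(g_1-g_2)^2\le2S_{12}$, we get $\theta_2Y^2\lesssim S_{12}$. By symmetry, $\theta_1Y^2\lesssim S_{12}$.
\end{proof}

\subsection{A weighted Hardy inequality}
The following estimate is the key to the paper.
For $j=2$, it holds for arbitrary $P$.
For $j=1$, it is a lattice version of the inequality $\int\rho|\nabla\log\rho|^4\lesssim\int\rho|\nabla^2\log\rho|^2$
from \cite{LV,GST,JM}; see \cite{MRSS} for a related discrete inequality on the circle.

\begin{lem}
  \label{lem:hardy}
  Let $j=2$, or let $j=1$ and $P=\log\rho$. Then
  \[ \sum_ew_e\Theta_e\,g_e^2\,\bar s_e^{\,2j}\lesssim G. \]
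\end{lem}
\begin{proof}
  \emph{Step 1: the estimate with $\theta_e$ in place of $\Theta_e$.}
  Consider a segment. Let $Y$ be as in Lemma \ref{lem:S}, and put $X=|g_1||\bar s_1|^j$ and $\delta=|\bar s_1-\bar s_2|$. Then
  \begin{align}
    \label{eq:XY}
    g_1^2\,\bar s_1^{\,2j-2}\,\delta\le XY.
  \end{align}
  For $j=2$, this is clear.
  For $j=1$, we have $g=s$, and \eqref{eq:XY} follows from $|s_1|\le|\bar s_1|(1+|s_1|)$ and $(1+|s_1|)\delta\le Y$.

  Let $\vartheta=(\theta_2-\theta_1)/(\theta_2+\theta_1)\in(-1,1)$. By \eqref{eq:logmean}, $\theta_2/\theta_1=E(s_2)/E(-s_1)$.
  This ratio is at least $1/E(-\bar s_1)$ if $s_1,s_2\ge0$, and at most $1/E(-\bar s_1)$ if $s_1,s_2\le0$.
  In these two cases, $\vartheta\bar s_1\ge c\bar s_1^2$ with some $c\le1$. In the remaining case, $|\bar s_1|\le\delta$.
  Thus $\vartheta\bar s_1\ge c\bar s_1^2-2\delta$ always, and by \eqref{eq:XY},
  \[ (\theta_2-\theta_1)\,g_1^2\bar s_1^{\,2j-1}\ge(\theta_1+\theta_2)(cX^2-2XY). \]
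  Using \eqref{eq:XY} again, together with $g_2^2\le2g_1^2+2Y^2$, we find
  \[ \big|g_2^2\bar s_2^{\,2j-1}-g_1^2\bar s_1^{\,2j-1}\big|
    \lesssim g_2^2\big(\bar s_1^{\,2j-2}\delta+\delta^2\big)+|g_2^2-g_1^2|\,|\bar s_1|^j\lesssim XY+Y^2. \]
  The last two estimates, Young's inequality and Lemma \ref{lem:S} yield
  \[ \xi_2^2\bar s_2^{\,2j-1}-\xi_1^2\bar s_1^{\,2j-1}\ge(\theta_1+\theta_2)(cX^2-CY^2)\ge c\,\xi_1^2\bar s_1^{\,2j}-CS_{12}. \]
  Sum this over the segments of a line $\ell$.
  The left-hand side telescopes, and $\xi_e^2\le2G_\ell$ for the first and the last edge.
  Hence $\sum_{e\in\ell}\xi_e^2\bar s_e^{\,2j}\lesssim G_\ell$.

  \emph{Step 2: steep edges.}
  If $|s_e|\le5$, then $\Theta_e\le E(5)\theta_e$.
  By symmetry, it remains to treat $e=(x,y)$ with $s_e>5$.
  If $(e,y)$ is an end, then $\Theta_eg_e^2\le2S_{e,y}$.
  Otherwise $e$ is edge $1$ of a segment, and \eqref{eq:logmean} gives
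  \[ \Theta_1-\theta_1=\partial_1\Lambda(\brho_1)(\rho_y-\rho_x)\le\dff\Lambda(\brho_1)\cdot\brho_2=\Gamma_{12}+\theta_2. \]
  If $s_2\ge1$, it follows that $\Theta_1g_1^2\le\xi_1^2+2\xi_2^2+4S_{12}$, and here $\bar s_1=\bar s_2=1$.
  If $s_2<1$, then $\theta_2\le2\rho_y\le\Theta_1/2$, because $\Theta_1/\rho_y=E(s_1)E(-s_1)\ge4$.
  In that case, $\Theta_1g_1^2\le2\xi_1^2+4S_{12}$.
  With Step 1, we obtain $\sum_{e\in\ell}\Theta_eg_e^2\bar s_e^{\,2j}\lesssim G_\ell$, and \eqref{eq:lines} concludes the proof.
\end{proof}

\subsection{An approximate Bochner formula}
In this subsection we prove:
\begin{prp}
  \label{prp:bochner}
  For all $U\in\prb(J^h)$ and all $P$,
  \[ \big|B-G-\calV(\xi)\big|\le Ch\,(G+h^2A). \]
\end{prp}
Let $F_e=\xi_e^2\bar s_e$. For a block $Q$, put
\[ a_Q=\sum_{e\in Q}\xi_e^2,\qquad r_Q=S_Q+\sum_{e\in Q}\Theta_eg_e^2\bar s_e^{\,4},\qquad \err_Q=\sqrt{(a_Q+r_Q)\,r_Q}\ \ge r_Q. \]

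\begin{lem}
  \label{lem:block}
  For a segment,
  \begin{align}
    \label{eq:segF}
    F_i&=\xi_2^2-\xi_1^2+O(\err_Q)\qquad(i=1,2),\\
    \label{eq:segT}
    T_Q&=T^0_Q(\xi)+O(\err_Q).
  \end{align}
  For a square,
  \begin{align}
    \label{eq:sqT}
    T_Q=T^0_Q(\xi)+\tfrac16(F_1-F_2+F_3-F_4)+O(\err_Q).
  \end{align}
\end{lem}
\begin{proof}
  All terms are one-homogeneous in $\rho$, so we may assume $\max_{e\in Q}\theta_e=1$.
  Let $\hat g=\max\{|g_1|,|g_2|\}$ and $\sigma=\max\{|\bar s_1|,|\bar s_2|\}$. We first show that
  \begin{align}
    \label{eq:local}
    |g_1-g_2|+\hat g\,|\bar s_1-\bar s_2|+\hat g\sigma^2\lesssim\sqrt{r_Q}\qquad\text{and}\qquad \hat g\lesssim\sqrt{a_Q+r_Q}.
  \end{align}
  Since $g_1-g_2=g_3-g_4$ in a square, $(g_1-g_2)^2\le2S_Q$ no matter which edge has $\theta_e=1$.
  The edges $1$ and $2$ cover all sites of $Q$, so one of them, say edge $1$, satisfies $\Theta_1\ge\max\brho_1\ge1$.
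  Then $g_1^2\bar s_1^4\le r_Q$ and $g_1^2\le\Theta_1g_1^2\le E(1)\xi_1^2+r_Q$.
  By Lemma \ref{lem:S}, also $g_2^2(\bar s_1-\bar s_2)^2\lesssim\Gamma_{21}g_2^2\le2r_Q$.
  Now \eqref{eq:local} follows from the triangle inequality. As a consequence,
  \begin{align}
    \label{eq:negligible}
    \hat g\,|g_1-g_2|+\hat g^2|\bar s_1-\bar s_2|+\hat g^2\sigma^2\lesssim\err_Q.
  \end{align}

  \emph{Segments.}
  If $\sigma=1$, then $|F_i|\le\xi_i^2\le\hat g^2\lesssim\err_Q$, which gives \eqref{eq:segF}.
  If $\sigma<1$, then $\theta_2/\theta_1=E(s_2)/E(-s_1)$ shows that $\theta_2-\theta_1=\theta_is_i+O(\sigma^2+|s_1-s_2|)$ for $i=1,2$,
  and \eqref{eq:segF} follows from \eqref{eq:negligible}.
  Next, $\xi_e^2\,|E(\pm s_e)-1\mp\bar s_e/2|$ is bounded by $C\xi_e^2s_e^2\le C\sqrt{a_Qr_Q}$ if $|s_e|\le1$,
  and by $C\Theta_eg_e^2\le Cr_Q$ otherwise.
  Hence $T_Q=T^0_Q(\xi)+\frac14(F_1-F_2)+O(\err_Q)$, and \eqref{eq:segF} gives \eqref{eq:segT}.

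  \emph{Squares.}
  By Lemma \ref{lem:decomp},
  \[ T_Q-T^0_Q(\xi)=\sum_{i=1,2}\,\sum_{j=3,4}\big(\sqrt{\theta_i}-\sqrt{\theta_j}\big)^2g_ig_j+\frac12\sum_{i=1}^4\gamma_ig_i^2. \]
  Let $\hat g'$ and $\sigma'$ be the analogues of $\hat g$ and $\sigma$ for the pair $\{3,4\}$.
  We have $|\sqrt{\theta_i}-\sqrt{\theta_j}|\lesssim\sigma+\sigma'$.
  This is trivial if $\sigma=1$ or $\sigma'=1$; otherwise the four values of $\rho$ agree up to factors $1+O(\sigma+\sigma')$.
  So the double sum is at most $C(\hat g\sigma^2\cdot\hat g'+\hat g'\sigma'^2\cdot\hat g)$ in modulus,
  which is $O(\err_Q)$ by \eqref{eq:local} for both pairs.

  By symmetry between the two pairs, it remains to show that
  \begin{align}
    \label{eq:gamma}
    \tfrac12(\gamma_1g_1^2+\gamma_2g_2^2)=\tfrac16(F_1-F_2)+O(\err_Q).
  \end{align}
  We have $|\gamma_1|\le\dff\Lambda(\brho_1)\cdot(\brho_1+\brho_2)=\theta_1+\theta_2+\Gamma_{12}$, and similarly for $\gamma_2$.
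  Thus, if $\sigma=1$, all terms in \eqref{eq:gamma} are $O(\hat g^2+S_{12})=O(\err_Q)$.
  If $\sigma<1$, we insert the expansions
  \[ \dff\Lambda(\brho_i)=\big(\tfrac12+\tfrac{s_i}6,\tfrac12-\tfrac{s_i}6\big)+O(\sigma^2),\qquad
    \brho_i=\theta_i\big(1-\tfrac{s_i}2,1+\tfrac{s_i}2\big)+O(\sigma^2)\qquad(i=1,2). \]
  They give $\gamma_i=\frac16s_1(\theta_1-\theta_2)+O(\sigma^2+|s_1-s_2|)$, and \eqref{eq:gamma} follows from \eqref{eq:negligible}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:bochner}]
  By \eqref{eq:n}, $|n_Q|\lesssim h^{d+2}$.
  Each edge lies in at most $2d$ blocks. So the Cauchy-Schwarz inequality and Lemma \ref{lem:hardy} with $j=2$ give
  \[ h^{d+2}\sum_Q\err_Q\lesssim h^2\sqrt{(A+G)G}\lesssim h(G+h^2A). \]
  In view of Lemmas \ref{lem:decomp} and \ref{lem:block}, it remains to bound
  \[ \frac16\sum_{\text{squares}}n_Q(F_1-F_2+F_3-F_4)=:\sum_e\nu_eF_e. \]
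  The coefficients satisfy $|\nu_e|\lesssim h^{d+2}$.
  If $e'$ follows $e$ on a line, then the squares containing $e'$ are the translates of those containing $e$,
  so $|\nu_e-\nu_{e'}|\lesssim h^{d+3}$ by \eqref{eq:n}.
  Number the edges of a line $\ell$ by $1,\dots,N-1$. By \eqref{eq:segF} and a summation by parts,
  \[ \Big|\sum_{i=1}^{N-1}\nu_iF_i\Big|\lesssim h^{d+3}\sum_{i=1}^{N-1}\xi_i^2+h^{d+2}\Big(\xi_1^2+\xi_{N-1}^2+\sum_{Q\subset\ell}\err_Q\Big). \]
  Since $\xi_1^2+\xi_{N-1}^2\le2G_\ell$, the sum over all lines is $O(h(G+h^2A))$.
\end{proof}

\subsection{Geodesic convexity of the entropy}
\begin{proof}[Proof of Theorem \ref{thm:ricci}]
  At a site $x$, let $\xi_k^\pm$ be the value of $\xi$ on the edge between $x$ and $x\pm h\ee_k$, or zero if there is no such edge.
  Put $\hat\xi_k=\frac12(\xi_k^++\xi_k^-)$ and $\check\xi_k=\frac12(\xi_k^+-\xi_k^-)$.
  In $\calV(\xi)$, assign each segment to its middle site, and each product $\xi_i\xi_j$ in a square to the corner where the two edges meet.
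  By \eqref{eq:n},
  \begin{align}
    \label{eq:Vsite}
    \calV(\xi)=h^2\sum_x\mu_x\Big[\sum_{k,l}\partial_k\partial_lV(x)\,\hat\xi_k\hat\xi_l+\sum_k\partial_k^2V(x)\,\check\xi_k^2\Big]+O(h^3A+h^2G).
  \end{align}
  The error $h^2G$ accounts for the terms containing $\partial_k^2V(x)$ at the ends of the lines in direction $k$.
  The bracket is at least $\frac\lambda2\sum_k\big((\xi_k^+)^2+(\xi_k^-)^2\big)$, and $\frac12(\mu_x+\mu_y)=w_e(1+O(h))$.
  With Proposition \ref{prp:bochner}, we conclude that
  \begin{align}
    \label{eq:coercive}
    B\ge(1-Ch)\,G+(\lambda-Ch)\,h^2A.
  \end{align}
  Since $G\ge0$, this proves the asserted inequality.

  For the converse bound, let $\rho$ and $P$ be the restrictions to $J^h$ of a smooth positive function
  and of a smooth function with compact support in $(0,1)^d$.
  The normalization of $\rho$ does not affect $B/A$.
  Now $\Gamma_{12}=O(h^4)$ and $g_e=O(h)$, so $h^{-4}G\to\int|\nabla^2P|^2\rho\pi\dd x$.
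  Proposition \ref{prp:bochner} and \eqref{eq:Vsite} give
  \[ \frac{B}{h^2A}\longrightarrow\frac{\int\big(|\nabla^2P|^2+\nabla P\cdot\nabla^2V\nabla P\big)\rho\pi\dd x}{\int|\nabla P|^2\rho\pi\dd x}\qquad(h\downarrow0). \]
  The limit can be made arbitrarily close to $\lambda$:
  choose $P$ affine near a suitable interior point, and let $\rho\pi$ concentrate at that point.
\end{proof}

\subsection{Improved convex entropy decay}
In the direction $P=\log\rho$, the term $G$ in \eqref{eq:coercive} yields a definite gain.
The reason is that a walk uphill along a line reaches a local maximum of $\rho$ or the boundary in fewer than $N$ steps.

\begin{prp}
  \label{prp:cdi}
  If $P=\log\rho$, then
  \begin{align}
    \label{eq:uphill}
    G\ge2\rme^{-\osc V}h^2A.
  \end{align}
  Consequently, $\calJ\ge2(\lambda+\rme^{-\osc V})\,\fish$ on $\prb(J^h)$ for all sufficiently small $h$.
\end{prp}
\begin{proof}
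  Number the edges of a line $\ell$ by $1,\dots,N-1$.
  Suppose that $s_i>0$, and let $k\ge i$ be maximal with $s_i,\dots,s_k>0$.
  Then $\theta_i\le\dots\le\theta_k$, so $\theta_i(s_m-s_{m+1})^2\le S_{m,m+1}$ for $i\le m<k$.

  We claim that $\theta_ks_k^2$ is bounded by the next term of $G_\ell$.
  If $k=N-1$, it is bounded by the end term, since $E(s_k)\ge1$.
  Otherwise $s_{k+1}\le0$.
  If $|s_{k+1}|\le s_k$, then $\theta_{k+1}\ge\theta_k$ and $(s_k-s_{k+1})^2\ge s_k^2$.
  If $|s_{k+1}|>s_k$, then $(s_k-s_{k+1})^2\ge4s_k^2$.
  In both cases, $\theta_ks_k^2\le S_{k,k+1}$.

  Since $s_i=\sum_{m=i}^{k-1}(s_m-s_{m+1})+s_k$, the Cauchy-Schwarz inequality gives $\xi_i^2\le(k-i+1)G_\ell$.
  Edges with $s_i<0$ are treated by reversing the line.
  A maximal run of $n$ edges on which $s$ has a fixed sign thus contributes at most $\frac12n(n+1)G_\ell\le\frac12nNG_\ell$ to $\sum_i\xi_i^2$.
  Therefore $\sum_i\xi_i^2\le\frac12N^2G_\ell$.
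  Now \eqref{eq:uphill} follows from \eqref{eq:lines} and $w_e\le\rme^{\osc V}\min_x\mu_x$.
  Inserting it into \eqref{eq:coercive} yields $B\ge(\lambda+2\rme^{-\osc V}-Ch)h^2A$, and \eqref{eq:IJ} gives the last claim.
\end{proof}

\begin{rmk}
  \label{rmk:mesh}
  Without additivity, a restriction on $h$ is necessary.
  Fix $N\ge2$ and $\lambda>0$, and let $V(x)=\frac\lambda2|x|^2+K(x_1-x_2)^2$ in dimension two.
  As $K\to\infty$, all $w_e$ tend to zero, while each diagonal site retains a positive mass.
  Testing with the indicator function of one such site shows that $\lambda^h_*\to0$.
  By linearization (see the end of the proof of Theorem \ref{thm:main}), \eqref{eq:MM} forces $\kappa\le\lambda^h_*$.
  So on a fixed mesh, \eqref{eq:MM} does not hold with any $\kappa>0$ that depends only on $\lambda$ and $h$.
\end{rmk}


\section{The discretized QDD equation}
\label{sct:qdd}
Throughout this section, $P=\log\rho$, so that $g=s$ and $A=h^2\fish$.
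We put $\calG=h^{-4}G$ and $R_e=\Theta_es_e^2\bar s_e^2$.
By Lemma \ref{lem:hardy} with $j=1$ and by \eqref{eq:uphill},
\begin{align}
  \label{eq:R}
  \sum_ew_eR_e+h^2A\lesssim G.
\end{align}

\subsection{Second order estimates}
\begin{lem}
  \label{lem:second}
  With $f=\sqrt\rho$ and $\phi=2\nabla f$,
  \begin{align}
    \label{eq:second}
    \|\xi-\phi\|^2+\sum_ew_e\theta_es_e^4+h^2\|\phi\|_p^2+\|Lf\|^2\lesssim G.
  \end{align}
  Moreover,
  \begin{align}
    \label{eq:JG}
    \calJ\ge\calG-C\fish,\qquad \fish^2\lesssim\calG,\qquad \calJ\ge\fish-C\ent.
  \end{align}
\end{lem}
\begin{proof}
  By \eqref{eq:phi}, $(\xi_e-\phi_e)^2\lesssim R_e$.
  Since $s^2\lesssim E(|s|)\bar s^2$, also $\theta_es_e^4\lesssim R_e$.
  This bounds the first two terms in \eqref{eq:second}.
  For the other two, we show that each parallel pair of a block $Q$ satisfies
  \begin{align}
    \label{eq:phidiff}
    (\phi_1-\phi_2)^2\lesssim S_{12}+\sum_{e\in Q}R_e.
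  \end{align}
  Suppose first that $|s_e|\le1$ on all edges of $Q$.
  Let $x$ and $x'$ be the initial sites of the edges $1$ and $2$, and let $t$ be the value of $s$ on the edge $(x,x')$ of $Q$.
  Then $\phi_1=2f_x(\rme^{s_1/2}-1)$ and $\phi_2=2f_x\rme^{t/2}(\rme^{s_2/2}-1)$.
  So $|\phi_1-\phi_2|\lesssim f_x(|s_1-s_2|+s_1^2+t^2)$, which implies \eqref{eq:phidiff}.
  Otherwise, walk inside $Q$ from a site where $\rho$ is maximal to the first edge $e$ with $|s_e|>1$.
  Then $R_e\ge\max\brho_e\ge\rme^{-3}\max_Q\rho$, and \eqref{eq:phidiff} holds because $\phi_i^2\le4\max_Q\rho$.

  The edges of a fixed direction form a lattice box in which the neighbors are the parallel pairs.
  Hence \eqref{eq:sobolev}, \eqref{eq:phidiff} and \eqref{eq:R} give $\|\phi\|_p^2\lesssim A+h^{-2}G\lesssim h^{-2}G$.
  In the notation of the proof of Theorem \ref{thm:ricci},
  \[ |(Lf)_x|\lesssim\sum_k\big(|\phi_k^+-\phi_k^-|+h|\phi_k^+|+h|\phi_k^-|\big). \]
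  Using \eqref{eq:phidiff} on segments and $\phi_e^2\le2S_{e,y}$ at ends, we get $\|Lf\|^2\lesssim G+h^2A\lesssim G$.
  This proves \eqref{eq:second}.

  The first estimate in \eqref{eq:JG} follows from \eqref{eq:coercive} and \eqref{eq:IJ}.
  The second follows from $A^2\le(\sum_ew_e\theta_e)(\sum_ew_e\theta_es_e^4)\lesssim G$.
  For the third, note that $\|\phi\|^2=-4\langle f-1,Lf\rangle\lesssim\sqrt{\ent G}$ by \eqref{eq:fH}.
  Thus $\fish\lesssim\sqrt{\ent\calG}+h^2\calG$.
  For small $h$, Young's inequality gives $(C+1)\fish\le\calG+C'\ent$, with $C$ the constant from the first estimate.
  Hence $\calJ\ge\fish-C'\ent$.
\end{proof}

\subsection{Dissipation near equilibrium}
Smallness of $\fish$ does not make $\rho$ uniformly close to one if $d\ge2$,
so a linearization does not give estimates that are uniform in $h$.
Instead, we use the Bochner formula to compare $B$ with the linearized Hessian of a truncated field.

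\begin{prp}
  \label{prp:near}
  Let $\beta=1/(4d+8)$. If $\fish\le1$, then $\calJ\ge(2\lambda_*-C\fish^\beta)\,\fish$.
\end{prp}
\begin{proof}
  We may assume $\fish>0$. By \eqref{eq:IJ}, we have to show $B\ge(\lambda_*-C\fish^\beta)h^2A$.

  \emph{Step 1: the case $\fish\le h^{2d+8}$.}
  By \eqref{eq:fH}, $\max|f-1|\lesssim h^{-d/2}\fish^{1/2}\le h^2\fish^{1/4}$.
  Hence $\eps:=\max|\rho-1|\lesssim h^2\fish^{1/4}$.
  From \eqref{eq:AB} we get $A=(1+O(\eps))\|\nabla P\|^2$ and $B=\|LP\|^2+O(\eps)\|\nabla P\|^2$.
  The claim follows, since $\|LP\|^2\ge\lambda_*h^2\|\nabla P\|^2$.

  From now on, let $\fish>h^{2d+8}$, so that $h\le\fish^\beta$.
  We may also assume $\calJ\le2\lambda_*\fish$. Then $G\lesssim h^2A$ by \eqref{eq:JG}.

  \emph{Step 2: truncation.}
  Let $\delta=\fish^{1/4}$, and let $t_e$ be the truncation of $s_e$ to $[-\delta h,\delta h]$.
  For $e=(x,y)$, put $\check f_e=\min\{f_x,f_y\}$ and $\zeta_e=\check f_et_e$. We claim that
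  \begin{align}
    \label{eq:close}
    \|\zeta-\phi\|+\|\xi-\phi\|\lesssim\fish^\beta\sqrt A.
  \end{align}
  The second norm is $O(h\sqrt A)$ by \eqref{eq:second}.
  For the first, let $\mathcal B=\{e:|s_e|>\delta h\}$.
  Since $|\phi_e|=2\check f_e(\rme^{|s_e|/2}-1)$, we have $|\zeta_e-\phi_e|\le|\phi_e|$ on all edges,
  and $|\zeta_e-\phi_e|\lesssim h|\phi_e|$ outside $\mathcal B$.
  On $\mathcal B$, either $\check f_e<1/2$ or $|\phi_e|\ge\delta h/2$.
  By Chebyshev's inequality and \eqref{eq:fH},
  \[ \sum_{e\in\mathcal B}w_e\lesssim\|f-1\|^2+(\delta h)^{-2}A\lesssim\fish^{1/2}. \]
  By \eqref{eq:second}, $\|\phi\|_p\lesssim\sqrt A$.
  As $\frac12-\frac1p=\frac1{2d+2}$, H\"older's inequality gives $\|\phi\mathbf 1_{\mathcal B}\|\lesssim\fish^{1/(4d+4)}\sqrt A$.
  This proves \eqref{eq:close}.

  \emph{Step 3: comparison with the linearized Hessian.}
  Let $G^0$ be defined like $G$, with $S_{12}$ replaced by $(\zeta_1-\zeta_2)^2$ for each parallel pair, and $S_{e,y}$ replaced by $\zeta_e^2$.
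  At an end, $\zeta_e^2\le S_{e,y}$ by \eqref{eq:logmean}. For a parallel pair of a block $Q$,
  \[ |\zeta_1-\zeta_2|\le\min\{\check f_1,\check f_2\}\,|s_1-s_2|+\delta h\,|\check f_1-\check f_2|
    \le\sqrt{S_{12}}+\delta h\max_{e\in Q}|\phi_e|. \]
  Hence $\sqrt{G^0}\le\sqrt G+C\delta h\sqrt A$, and so $G^0\le G+C\delta h^2A$.
  By \eqref{eq:n} and \eqref{eq:close}, $|\calV(\xi)-\calV(\zeta)|\lesssim\fish^\beta h^2A$.
  Proposition \ref{prp:bochner} now gives
  \begin{align}
    \label{eq:compare}
    B\ge G^0+\calV(\zeta)-C\fish^\beta h^2A.
  \end{align}
  For $e=(x,y)$, write $\zeta_{xy}=-\zeta_{yx}=\zeta_e$, and let $(\dv\zeta)_x=\sum_{y\sim x}\sqrt{\mu_y/\mu_x}\,\zeta_{xy}$.
  Group the terms of
  \[ \|\dv\zeta\|^2=\sum_x\sum_{y,y'\sim x}\sqrt{\mu_y\mu_{y'}}\,\zeta_{xy}\zeta_{xy'} \]
  as in Lemma \ref{lem:decomp}.
  An end contributes $\mu_y\zeta_e^2$, a segment contributes $m_Q(\zeta_1-\zeta_2)^2+n_QT^0_Q(\zeta)$,
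  and a square contributes $2m_Q(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)+n_QT^0_Q(\zeta)$. Therefore
  \begin{align}
    \label{eq:div}
    \|\dv\zeta\|^2\le G^0+\calV(\zeta).
  \end{align}

  \emph{Step 4: the spectral gap.}
  Let $v=2(f-\langle f,1\rangle)$. Then $\nabla v=\phi$ and $\lambda_*h^2\|v\|^2\le\|\phi\|^2$. Thus
  \[ \|\phi\|\big(\|\phi\|-\|\zeta-\phi\|\big)\le\langle\zeta,\phi\rangle=-\langle\dv\zeta,v\rangle
    \le\frac{\|\dv\zeta\|\,\|\phi\|}{h\sqrt{\lambda_*}}. \]
  By \eqref{eq:close} and $\|\xi\|^2=A$, it follows that $\|\dv\zeta\|^2\ge(\lambda_*-C\fish^\beta)h^2A$.
  Combine this with \eqref{eq:compare} and \eqref{eq:div}.
\end{proof}

\subsection{Dissipation away from equilibrium}
The next result takes the place of convexity of $V$.
It excludes approximate critical points of $\fish$ away from the equilibrium, uniformly in the mesh.

\begin{prp}
  \label{prp:far}
  For each $\iota>0$ there are $c_\iota,h_\iota>0$, depending only on $\iota$, $d$ and $\|V\|_{C^3}$,
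  such that $\calD\ge c_\iota\fish$ whenever $\fish\ge\iota$ and $h\le h_\iota$.
\end{prp}
\begin{proof}
  We may assume $\calD\le\fish$. Then $\calJ\le\fish$ by \eqref{eq:diss}, and \eqref{eq:JG} gives $\fish^2\lesssim\calG\lesssim\fish$. Hence
  \begin{align}
    \label{eq:bounded}
    \fish\lesssim1,\qquad\calG\lesssim1,\qquad\|f\|_p\lesssim1.
  \end{align}

  \emph{Step 1: the derivative of $\fish$.}
  Since $\fish=-h^{-2}\langle\log\rho,L\rho\rangle$, the cotangent vector $\dff\fish$ is $q=-h^{-2}(L\rho/\rho+L\log\rho)$. Thus
  \[ \fish=\langle\rho,q\rangle\qquad\text{and}\qquad\calD=h^{-2}\sum_ew_e\theta_e(\nabla_eq)^2. \]
  With $\Psi(t)=\rme^t-1+t-4(\rme^{t/2}-1)$, we can write
  \begin{align}
    \label{eq:fq}
    fq=-4h^{-2}Lf-r,\qquad r_x=h^{-2}\sum_{y\sim x}\sqrt{\mu_y/\mu_x}\,f_x\,\Psi\big(\log(\rho_y/\rho_x)\big).
  \end{align}
  Let $e$ join $x$ and $y$, and let $t=\log(\rho_y/\rho_x)$. We claim that $f_x|\Psi(t)|\lesssim|\bar s_e|\sqrt{R_e}$.
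  For $|t|\le1$, this holds because $\Psi(t)=O(|t|^3)$.
  For $t>1$, we have $\sqrt{R_e}=f_x(\rme^t-1)$ and $|\Psi(t)|\lesssim\rme^t-1$.
  For $t<-1$, we have $\sqrt{R_e}\ge f_x|t|$ and $|\Psi(t)|\lesssim|t|$.
  Moreover, $\rho_x\bar s_e^2\lesssim|\rho_y-\rho_x|\,|s_e|=\xi_e^2$.
  By \eqref{eq:R}, \eqref{eq:second} and \eqref{eq:bounded}, we conclude that
  \begin{align}
    \label{eq:r}
    \|fq\|\lesssim\sqrt\calG\lesssim1\qquad\text{and}\qquad\|fr\|_1\lesssim\sqrt{A\calG}\lesssim h.
  \end{align}

  \emph{Step 2: a cut-off.}
  For $\eps\in(0,1/2)$, define the functions
  \[ \eta=\min\Big\{1,\frac{(\log(f/\eps^2))_+}{|\log\eps|}\Big\},\qquad \chi=\min\Big\{1,\frac{q_+}\eps\Big\},\qquad v=\eta\chi fq\ge0. \]
  Since $\eta\chi=1$ where $f\ge\eps$ and $q\ge\eps$, we have $\rho q\le fv+\eps\rho+\eps|fq|$ at every site.
  Let $p'$ be the exponent dual to $p$, and let $\alpha=1/(d+1)$.
  H\"older's inequality gives $\|v\|_{p'}\le\|v\|_1^\alpha\|v\|^{1-\alpha}$.
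  By \eqref{eq:bounded} and \eqref{eq:r},
  \begin{align}
    \label{eq:Iv}
    \fish\le C\eps+\|f\|_p\|v\|_{p'}\lesssim\eps+\|v\|_1^\alpha.
  \end{align}

  \emph{Step 3: conclusion.}
  Testing \eqref{eq:fq} with $\eta\chi$ gives
  \[ \|v\|_1=2h^{-2}\langle\phi,\nabla(\eta\chi)\rangle-\langle r,\eta\chi\rangle. \]
  Since $\eta\le\eps^{-2}f$, the last term is $O(\eps^{-2}h)$ by \eqref{eq:r}. For the same reason, on each edge $e=(x,y)$,
  \[ |\nabla_e(\eta\chi)|\le|\nabla_e\eta|+\min\{\eta_x,\eta_y\}|\nabla_e\chi|
    \le\frac{|s_e|}{2|\log\eps|}+\eps^{-3}\sqrt{\theta_e}\,|\nabla_eq|. \]
  By \eqref{eq:phi} and \eqref{eq:second},
  $h^{-2}\sum_ew_e|\phi_e||s_e|\lesssim h^{-2}(\sum_ew_e\theta_es_e^4)^{1/2}\lesssim\sqrt\calG$.
  Further, $h^{-2}\sum_ew_e|\phi_e|\sqrt{\theta_e}|\nabla_eq|\le\sqrt{\fish\calD}$.
  So \eqref{eq:Iv} and \eqref{eq:bounded} lead to
  \[ \iota\le\fish\le C\big(\eps+|\log\eps|^{-\alpha}\big)+C\big(\eps^{-2}h\big)^\alpha+C\big(\eps^{-3}\sqrt\calD\big)^\alpha. \]
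  Choose $\eps$ such that the first term on the right is at most $\iota/3$.
  Then choose $h_\iota$ such that the second is at most $\iota/3$ for $h\le h_\iota$.
  This leaves a positive lower bound on $\calD$, which proves the claim because $\fish\lesssim1$.
\end{proof}

\subsection{Proof of the main theorem}
Part (b) follows from Propositions \ref{prp:cdi} and \ref{prp:MM}.

For part (a), we first collect the lower bounds on $\calD$, using $\calD\ge\calJ^2/\fish$.
Since $\lambda_*\ge c$, Proposition \ref{prp:near} provides an $h$-independent $\iota\in(0,1]$
such that $\calJ\ge(2\lambda_*-C\fish^\beta)\fish\ge\lambda_*\fish$ for $\fish\le\iota$.
For $\fish\ge\iota$, we apply Proposition \ref{prp:far}, and we take $h_0\le h_\iota$.
By \eqref{eq:JG}, there is an $h$-independent $I_1\ge1$ such that $\calJ\ge c\fish^2\ge2\lambda_*\fish$ for $\fish\ge I_1$.
Altogether, on all of $\prb(J^h)$,
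\begin{align}
  \label{eq:three}
  \calD\ge c\fish,\qquad\calD\ge c\fish^3,\qquad
  \calD\ge\big((2\lambda_*)^2-\omega(\fish)\big)\fish,\quad\text{where }\ \omega(I)=CI^\beta\mathbf 1_{\{I\le I_1\}}.
\end{align}
For $\fish\le I_1$, the second bound is a consequence of the first.
For $\iota\le\fish\le I_1$, the third bound is trivial once $C$ is large.

Write $\ent_t$ and $\fish_t$ for the values along a non-stationary solution.
By the first bound in \eqref{eq:three}, $\fish_t\le\fish_{t'}\rme^{-c(t-t')}$.
Starting from the first time at which $\fish_t\le I_1$, we find
\[ \int_0^\infty\omega(\fish_t)\dd t\le\frac{CI_1^\beta}{c\beta}, \]
independently of the initial datum.
The third bound and Gronwall's lemma now give the estimate on $\fish$ in \eqref{eq:sharp}.

The second bound in \eqref{eq:three} gives $\fish_t\le Ct^{-1/2}$.
By \eqref{eq:JG}, $\frac{\mathrm d}{\mathrm dt}\ent\le C\ent-\fish$. Since $\fish$ is non-increasing, this implies
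\begin{align}
  \label{eq:short}
  \ent_t+(t-t')\fish_t\le\rme^{C(t-t')}\ent_{t'}\qquad(t\ge t').
\end{align}
Hence $t\fish_t\le C\ent_0$ for $t\le1$, and the exponential decay of $\fish$ extends this to all $t$.
This proves \eqref{eq:smoothing}.

For $t-t'\le1$, the estimate on $\ent$ in \eqref{eq:sharp} follows from \eqref{eq:short} and $\lambda_*\le C$.
For $t-t'\ge1$, we have $\fish_t\lesssim1$ by \eqref{eq:smoothing}. So \eqref{eq:fH} and \eqref{eq:short} give
\[ \ent_t\lesssim\fish_t\lesssim\fish_{t'+1}\,\rme^{-(2\lambda_*)^2(t-t')}\lesssim\min\{\ent_{t'},1\}\,\rme^{-(2\lambda_*)^2(t-t')}. \]
This completes the proof of \eqref{eq:sharp}.
Estimate \eqref{eq:L1} follows from these bounds with $t'=0$,
the Csisz\'ar-Kullback inequality $\|u^h_t-\pi^h\|_{L^1}^2\le2\ent_t$,
and, for $t\le1$, the trivial bound $\|u^h_t-\pi^h\|_{L^1}\le2$.

It remains to prove optimality.
The linearization of \eqref{eq:scheme} at $\rho\equiv1$ is $\dot v=-2h^{-4}L^2v$.
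Let $v$ be an eigenfunction of $-h^{-2}L$ for $\lambda_*$, and let $\rho_0=1+\eps v$.
For fixed $h$ and $t$, smooth dependence on the initial datum gives $\rho_t=1+\eps\rme^{-2\lambda_*^2t}v+o(\eps)$.
Both functionals vanish at $\rho\equiv1$ and have a non-degenerate minimum there.
So $\ent_t/\ent_0$ and $\fish_t/\fish_0$ tend to $\rme^{-(2\lambda_*)^2t}$ as $\eps\to0$.
Since $t$ is arbitrary, no larger rate is possible. \qed

\begin{rmk}
  \label{rmk:prefactor}
  In general, \eqref{eq:sharp} fails with $C=1$, even for the potentials treated in \cite{MM}.
  Let $v$ be the eigenfunction above, with $\|v\|=1$, and let $\rho=1+\eps v$.
  Expanding $\ent$ and $\calJ=h^{-4}\langle L\rho/\rho+L\log\rho,L\rho\rangle$ gives
  \[ \calJ/\ent=(2\lambda^h_*)^2\Big(1-\tfrac5{12}\,\eps\,\langle v^3,1\rangle+o(\eps)\Big). \]
  So $C=1$ is impossible if $\langle v^3,1\rangle\ne0$.
  This happens for $d=1$, $V(x)=\frac\lambda2x^2$ with $\lambda>0$, and small $h$.
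  Indeed, by the classical convergence of discrete Sturm-Liouville problems,
  $v$ tends uniformly (up to sign) to the increasing Neumann eigenfunction $v_*$, which solves $v_*''-V'v_*'=-\lambda_*v_*$.
  Integrations by parts show that $\lambda_*^2\int v_*^3\pi\dd x=\frac43\int V'(v_*')^3\pi\dd x>0$.

  The experiments in \cite{MM} use quadratic potentials centered in the cube, for which this obstruction vanishes by symmetry.
  We do not decide whether $C=1$ is admissible for those potentials.
\end{rmk}

\subsection{Discretization in time}
The bounds on the dissipations carry over to the implicit Euler method with any step size $\tau>0$.

\begin{prp}
  Let $h\le h_0$, and let $U_m\in\prb(J^h)$ satisfy $U_m-U_{m-1}=-\tau\ons_{U_m}\dff_{U_m}\fish$ for $m\ge1$.
  Then, with $C$ independent of $h$, $\tau$ and $U_0$,
  \[ \fish(U_m)\le C\,\fish(U_{m'})\big(1+(2\lambda^h_*)^2\tau\big)^{-(m-m')}\qquad\text{for all $m\ge m'\ge0$}. \]
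  If $\kappa=\lambda+\rme^{-\osc V}>0$, then each step divides both $\ent$ and $\fish$ by at least $1+(2\kappa)^2\tau$.
\end{prp}
\begin{proof}
  As in \cite{MM}, convexity of the two functionals gives $\ent_{m-1}\ge\ent_m+\tau\calJ_m$ and $\fish_{m-1}\ge\fish_m+\tau\calD_m$,
  where the index denotes evaluation at $U_m$.
  The last claim follows, since $\calJ\ge(2\kappa)^2\ent$ and $\calD\ge(2\kappa)^2\fish$
  by Propositions \ref{prp:cdi} and \ref{prp:MM} and by \eqref{eq:diss}.

  For the first claim, let $a=(1+c\tau)^{-1}$. By \eqref{eq:three}, $\fish_m\le a\fish_{m-1}$ and
  \[ \big(1+(2\lambda_*)^2\tau\big)\fish_m\le\fish_{m-1}+\tau\omega(\fish_m)\fish_m\le\big(1+a\tau\,\omega(\fish_m)\big)\fish_{m-1}. \]
  Since $1-a^\beta\ge\beta(1-a)=\beta ca\tau$, we have
  \[ \sum_ma\tau\,\omega(\fish_m)\le\frac{CI_1^\beta a\tau}{1-a^\beta}\le\frac{CI_1^\beta}{c\beta}. \]
  So the product of the factors $1+a\tau\,\omega(\fish_m)$ is bounded by a constant.
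\end{proof}

\end{document}
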